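\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cHom}{\mathcal{H}\mathit{om}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rw}{w}
\DeclareMathOperator{\hw}{hw}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
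\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Hyperbolic equivalence over an arbitrary base}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that two quadratic forms on vector bundles over any scheme have isometric cokernel complexes if and only if they are hyperbolic equivalent up to a unimodular summand. If the base is proper over a field of characteristic different from~2, the Witt class of this summand is unique, so the hyperbolic equivalence classes with a given cokernel form a principal homogeneous space under the Witt group of the base. Neither hypothesis can be dropped. This answers a question of Kuznetsov, who settled the case of generically non-degenerate forms on a projective space in characteristic different from~2.

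We also extend his explicit classification over $\PP^n$ to degenerate forms and to characteristic~2, where an additional invariant appears for $n = 6, 10, 14, \dots$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a scheme and let $\cL$ be a line bundle on $X$. For a vector bundle $\cE$ we write $\cE^* := \cE^\vee \otimes \cL$. A \emph{quadratic form} $(\cE,q)$ is a section $q$ of $\Sym^2(\cE^\vee) \otimes \cL$, that is, an equation of a quadric bundle $Q \subset \PP_X(\cE)$. Its polar form $b_q(e,e') = q(e+e') - q(e) - q(e')$ is a self-dual morphism
\[
b_q \colon \cE \to \cE^*.
\]
The \emph{degeneracy locus} of $q$ is the closed set where $b_q$ is not invertible, and $q$ is \emph{unimodular} if this set is empty. We denote by $\bW(X,\cL)$ the Witt group of unimodular forms.

A subbundle $\cF \subset \cE$ is \emph{regular isotropic} if $q|_\cF = 0$ and the induced map $\cE \to \cF^*$ is surjective. The form induced on $\cF^\perp/\cF$ is then a \emph{hyperbolic reduction} of $q$, and $q$ is its \emph{hyperbolic extension}. The equivalence relation generated by these operations is called \emph{hyperbolic equivalence}; we denote it by $\sim$. It was introduced by Kuznetsov~\cite{Kuz}, for generically non-degenerate forms in characteristic different from~2. He showed that it preserves the Morita class of the even Clifford algebra and, in a fixed rank, the birational type of $Q$ and its class in the Grothendieck ring. It also preserves the sheaf $\cC(q) = \Coker(b_q)$ and its shifted quadratic form, and he asked about the converse.

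\begin{question}[{\cite[Question~1.2]{Kuz}}]\label{question}
Is the hyperbolic equivalence class of $q$ determined by $\cC(q)$ and its shifted quadratic form?
\end{question}

The main theorem of \cite{Kuz}, Theorem~1.3, treats $X = \PP^n$. It says that two forms with isometric cokernels differ, up to hyperbolic equivalence, by one of two standard kinds of unimodular forms, and that this difference is detected by invariants in the Witt group of the ground field. The proof relies on a theory of resolutions that is specific to $\PP^n$.

In this paper we answer Question~\ref{question} over every base. To include forms that are degenerate everywhere, we replace $\cC(q)$ by the \emph{cokernel complex}
\[
\bC(q) := \{ \cE \xrightarrow{\ b_q\ } \cE^* \},
\]
placed in degrees $-1$ and $0$ and considered in the derived category. It carries a shifted quadratic form $\bar q$, defined in \S\ref{ss:isometries}, and an isomorphism preserving these forms is called an \emph{isometry}. When $2$ is invertible, this means that it respects the evident self-duality $\bC(q) \cong \mathrm{R}\cHom(\bC(q),\cL)[1]$. So in the setting of \cite{Kuz} the notion is the one used there.

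Our tool is the notion of a \emph{gluing} of $q_1$ and $q_2$: a unimodular form that contains $q_1$ and $-q_2$ as subbundles which are the orthogonals of each other. Every isometry $\varphi \colon \bC(q_1) \to \bC(q_2)$ comes from a gluing. For generically non-degenerate forms on an integral scheme it is
\begin{equation}\label{eq:fiber-product}
\cU = \{ (\xi_1,\xi_2) \in \cE_1^* \oplus \cE_2^* \mid \varphi(\bar\xi_1) = \bar\xi_2 \},
\qquad
u(\xi_1,\xi_2) = q_1(b_{q_1}^{-1}\xi_1) - q_2(b_{q_2}^{-1}\xi_2),
\end{equation}
where $\bar\xi_j$ is the image of $\xi_j$ in $\cC(q_j)$. Our first theorem has no hypotheses on the scheme or on the forms.

\begin{theorem}\label{thm:general}
Let $q_1$ and $q_2$ be $\cL$-valued quadratic forms on a scheme $X$.
\begin{enumerate}
\item The complexes $\bC(q_1)$ and $\bC(q_2)$ are isometric if and only if $q_1 \sim q_2 \perp w$ for some unimodular form $w$.
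\item For a given unimodular $w$, one has $q_1 \sim q_2 \perp w$ if and only if $[w] \in \bW(X,\cL)$ is the class of a gluing of $q_1$ and $q_2$.
\item If $q_1 \sim q_2$, then $q_1$ and $q_2$ are hyperbolic reductions of a single form.
\end{enumerate}
\end{theorem}

In particular, the cokernel complex determines the hyperbolic equivalence class of every $\cL$-valued form if and only if $\bW(X,\cL) = 0$. In general the Witt group acts transitively on the classes with a given cokernel complex, and to finish the classification one needs the stabilizer. The main result of the paper is that over a proper base it is trivial.

\begin{theorem}\label{thm:main}
Let $X$ be a proper scheme over a field $\kk$ of characteristic different from~$2$, and let $q_1$, $q_2$ be quadratic forms with isometric cokernel complexes. Then all gluings of $q_1$ and $q_2$ have the same class $\delta(q_1,q_2) \in \bW(X,\cL)$, and
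\[
q_1 \sim q_2 \quad\Longleftrightarrow\quad \delta(q_1,q_2) = 0.
\]
The hyperbolic equivalence classes of forms with cokernel complex isometric to $\bC(q_1)$ constitute a principal homogeneous space under $\bW(X,\cL)$.

The same holds if $X$ is only of finite type over $\kk$ and the degeneracy locus of $q_1$ is proper.
\end{theorem}

For instance, on a smooth projective complex curve of genus $g$ one has $|\bW(X,\cO_X)| = 2^{2g+1}$ (see \cite{Zib}), so every $\cO_X$-valued form shares its cokernel with exactly $2^{2g+1}$ classes. Theorem~\ref{thm:main} fails without properness, and it fails in characteristic~2; see \S\ref{ss:examples}. In those cases we do not compute the stabilizer in general, beyond its description in Theorem~\ref{thm:general}(2). For projective $X$, the complexes that occur as cokernels are those with trivial class in the shifted Witt group $\bW^1(X,\cL)$; see Proposition~\ref{prop:existence}.

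Now let $X = \PP^n$, $n \ge 1$, over an arbitrary field $\kk$, and let $\cL = \cO(m)$. We call the pair $(n,m)$ \emph{exceptional} if $m$ is odd, $n = 2r \ge 4$, and either $r$ is even or $\operatorname{char}\kk = 2$. In this case the wedge product $\Omega^r \otimes \Omega^r \to \Omega^n$ is the polar form of a natural quadratic form $\gamma$ (see \S\ref{ss:unimodular}). The \emph{standard forms} are the zero bundle and
\begin{align}
&V \otimes \cO(m/2), && \text{if $m$ is even,} \label{eq:standard-1}\\
&V \otimes \Omega^r((m+n+1)/2), && \text{if $(n,m)$ is exceptional.} \label{eq:standard-2}
\end{align}
In \eqref{eq:standard-1}, $V$ is a unimodular quadratic space over $\kk$. In \eqref{eq:standard-2}, $V$ carries a non-degenerate symmetric bilinear form $\beta$, and the quadratic form is $\beta \otimes \gamma$.

We use the two invariants of \cite{Kuz}, adapted to all characteristics. Call a point $x$ \emph{admissible} for $q$ if the fiber $q_x$ vanishes on the radical of its polar form. This is automatic if $\operatorname{char}\kk \ne 2$ or if $x$ is outside the degeneracy locus. Having fixed a trivialization of $\cL_x$, we let $\rw_x(q)$ be the Witt class of $q_x$ modulo that radical. If $(n,m)$ is exceptional, $b_q$ induces a symmetric bilinear form
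\[
H^r(\PP^n,\cE(t)) \otimes H^r(\PP^n,\cE(t)) \to H^n(\PP^n,\cO(-n-1)) \cong \kk,
\qquad t = -(m+n+1)/2.
\]
We let $\hw(q)$ be the class of its quotient by the radical in the Witt group of symmetric bilinear forms over $\kk$.

\begin{theorem}\label{thm:pn}
Let $\kk$ be any field and let $q_1$, $q_2$ be $\cO(m)$-valued forms on $\PP^n$, possibly degenerate everywhere, with isometric cokernel complexes. Then $q_1 \sim q_2 \perp w$ for a standard form $w$. Moreover:
\begin{enumerate}
\item If $m$ is even and $x$ is a $\kk$-point or the generic point, admissible for $q_1$, then $x$ is admissible for $q_2$, and $q_1 \sim q_2$ if and only if $\rw_x(q_1) = \rw_x(q_2)$.
\item If $(n,m)$ is exceptional, then $q_1 \sim q_2$ if and only if $\hw(q_1) = \hw(q_2)$.
\item If $m$ is odd and $(n,m)$ is not exceptional, then $q_1 \sim q_2$.
\end{enumerate}
\end{theorem}

For generically non-degenerate forms and $\operatorname{char}\kk \ne 2$ this recovers \cite[Theorem~1.3]{Kuz}. If $\kk$ is separably closed of characteristic~2, all forms \eqref{eq:standard-1} are hyperbolic, so for even $m$ no condition is needed.

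Finally, we have a geometric consequence. It extends parts (3) and (4) of \cite[Corollary~1.5]{Kuz} from $\PP^n$ to all smooth proper rational varieties, and shows that the parity assumption made there is not needed for these parts. The case of quadric surface bundles over $\PP^2$ goes back to \cite{BKK}.

\begin{corollary}\label{cor:rational}
Let $X$ be a smooth proper rational variety over an algebraically closed field of characteristic different from~$2$. If $q_1$ and $q_2$ have the same rank and isometric cokernel complexes, then the quadric bundles $Q_1$ and $Q_2$ are isomorphic Zariski locally over $X$. In particular, their generic fibers are isomorphic and $[Q_1] = [Q_2]$ in the Grothendieck ring of varieties.
\end{corollary}

Let us say where the methods come from. Gluing along an isometry of discriminant forms is classical for lattices \cite{Wall,Nik}. For possibly degenerate forms on free modules over a ring it is part of algebraic surgery, see \cite{Ran} and \cite[\S4]{CS}, and Theorem~\ref{thm:general} adapts this idea to schemes. To globalize it we use Deligne's description of morphisms between two-term complexes \cite{Del}, in the form of Noohi's butterflies \cite{Noo}. The key step for Theorem~\ref{thm:main} is Proposition~\ref{prop:free}, which shows that on a proper base every gluing of a form with itself is Witt trivial.

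For Theorem~\ref{thm:pn} we need explicit generators of $\bW(\PP^n,\cO(m))$. In characteristic different from~2 this group was computed by Arason \cite{Ara} and Walter \cite{Wal}, and a projective bundle formula for Poincar\'e categories without that restriction is given in \cite[Theorem~4.2]{HL}. We give a direct argument in all characteristics, based on the elementary modifications of \cite[\S4.2]{Kuz}.

\smallskip
{\bf Conventions:} All forms take values in $\cL$, which is dual to the line bundle denoted by this letter in \cite{Kuz}. We abbreviate $b_{q_j}$ to $b_j$ and $\bC(q_j)$ to $\bC_j$. The derived category of $\cO_X$-modules is denoted by $\bD(X)$.

\section{Gluings and hyperbolic equivalence}

In this section $X$ is an arbitrary scheme. A unimodular form is \emph{metabolic} if it has a Lagrangian, that is, a subbundle $\cF = \cF^\perp$ on which it vanishes. Two unimodular forms have the same class in $\bW(X,\cL)$ if they become isomorphic after adding metabolic forms.

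An isotropic subbundle $\cF$ of a unimodular form $u$ is automatically regular. The reduction $u_-$ has the same Witt class as $u$, since $\cF^\perp$ embeds as a Lagrangian into $u \perp -u_-$. Also, if $\mu$ is metabolic, then $q \perp \mu$ reduces to $q$. Hence $\bW(X,\cL)$ acts by orthogonal sum on the set of hyperbolic equivalence classes.

\subsection{Gluings}

\begin{definition}
A {\sf gluing} of $(\cE_1,q_1)$ and $(\cE_2,q_2)$ is a unimodular form $(\cU,u)$ together with embeddings of subbundles $i_j \colon \cE_j \to \cU$ such that
\[
u \circ i_1 = q_1, \qquad u \circ i_2 = -q_2, \qquad i_2(\cE_2) = i_1(\cE_1)^\perp.
\]
\end{definition}

Given a gluing, define $p_j \colon \cU \to \cE_j^*$ by $p_1(v) = b_u(v,i_1(-))$ and $p_2(v) = -b_u(v,i_2(-))$. Then $p_j i_j = b_j$, and we have exact sequences
\begin{equation}\label{eq:butterfly}
0 \to \cE_2 \xrightarrow{\ i_2\ } \cU \xrightarrow{\ p_1\ } \cE_1^* \to 0,
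\qquad
0 \to \cE_1 \xrightarrow{\ i_1\ } \cU \xrightarrow{\ p_2\ } \cE_2^* \to 0.
\end{equation}
Exchanging $i_1$ with $i_2$ and replacing $u$ by $-u$, we get the {\sf reverse} gluing of $q_2$ and $q_1$. This operation exchanges $p_1$ with $p_2$.

\begin{lemma}\label{lem:reduction}
If $(\cU,u)$ is a gluing of $q_1$ and $q_2$, then $q_1$ is a hyperbolic reduction of $u \perp q_2$.
\end{lemma}

\begin{proof}
The subbundle $\cF = \{(i_2e,e)\} \subset \cU \oplus \cE_2$ is isotropic. The map $\cU \oplus \cE_2 \to \cF^* = \cE_2^*$ is $(v,e) \mapsto -p_2(v - i_2e)$. By \eqref{eq:butterfly} it is surjective, with kernel $i_1(\cE_1) \oplus \cF$. So $\cF$ is regular and the reduction is $(\cE_1,q_1)$.
\end{proof}

\begin{lemma}\label{lem:composition}
If $(\cU,u)$ is a gluing of $q_1$ and $q_2$, and $(\cU',u')$ is a gluing of $q_2$ and $q_3$, then there is a gluing of $q_1$ and $q_3$ with Witt class $[u] + [u']$.
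\end{lemma}

\begin{proof}
Write $i'_2,i'_3,p'_2,p'_3$ for the structure maps of $\cU'$. The subbundle $\Delta = \{(i_2e,i'_2e)\}$ of $\cU \oplus \cU'$ is isotropic, and $\Delta^\perp = \{(v,v') \mid p_2v = p'_2v'\}$. Set $\cU'' = \Delta^\perp/\Delta$. Both $i_1(\cE_1) \oplus 0$ and $0 \oplus i'_3(\cE_3)$ lie in $\Delta^\perp$ and meet $\Delta$ trivially in each fiber. So they are subbundles of $\cU''$, carrying the forms $q_1$ and $-q_3$.

A section $(v,v')$ of $\Delta^\perp$ is orthogonal to the first of them exactly when $v \in i_2(\cE_2)$. Modulo $\Delta$ we may then assume $v = 0$, so that $p'_2v' = 0$, i.e., $v' \in i'_3(\cE_3)$. Thus $\cU''$ is a gluing.
\end{proof}

\begin{lemma}\label{lem:trace}
If $q_-$ is a hyperbolic reduction of $q$, there is a Witt trivial gluing of $q$ and $q_-$.
\end{lemma}

\begin{proof}
First, set
\begin{equation}\label{eq:double}
\cU = \cE \oplus \cE^*, \qquad u(e,\xi) = q(e) + \xi(e), \qquad i_1e = (e,0), \qquad i_2e = (-e,b_qe).
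\end{equation}
This is a gluing of $q$ with itself, and $\cE^*$ is a Lagrangian in it.

Now let $q_-$ be the reduction with respect to $\cF \subset \cE$. Reduce $\cU$ with respect to $i_2(\cF)$; the Witt class remains zero. The subbundle $i_1(\cE)$ is orthogonal to $i_2(\cF)$. It meets $i_2(\cF)$ trivially in each fiber, because $b_q$ is fiberwise injective on the regular subbundle $\cF$. So $\cE$ is a subbundle of the reduction, and its orthogonal there is $i_2(\cF^\perp)/i_2(\cF)$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $w$ be unimodular. Then $q_1 \sim q_2 \perp w$ if and only if there is a gluing of $q_1$ and $q_2$ with Witt class $[w]$.
\end{proposition}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:reduction}. Conversely, let $q_1 \sim q_2 \perp w$. Apply Lemma~\ref{lem:trace} to each step of a chain of reductions and extensions, reversing the gluing for extensions, and compose by Lemma~\ref{lem:composition}. We get a Witt trivial gluing of $q_1$ and $q_2 \perp w$. The orthogonal sum of $w$ and the form \eqref{eq:double} for $q_2$ is a gluing of $q_2 \perp w$ and $q_2$ of class $[w]$. It remains to compose once more.
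\end{proof}

\subsection{Isometries of cokernel complexes}\label{ss:isometries}

A {\sf butterfly} between $\bC_1$ and $\bC_2$ is a vector bundle $\cU$ with maps $i_j \colon \cE_j \to \cU$ and $p_j \colon \cU \to \cE_j^*$ such that $p_ji_j = b_j$ and the sequences \eqref{eq:butterfly} are exact. It defines a complex and two chain maps
\[
R = \{\cE_1 \oplus \cE_2 \xrightarrow{\ (i_1,i_2)\ } \cU\}, \qquad \pi_j = (\mathrm{pr}_j,p_j) \colon R \to \bC_j.
\]
Exactness of \eqref{eq:butterfly} means precisely that $\pi_1$ and $\pi_2$ are quasiisomorphisms. We say that the butterfly {\sf represents} the isomorphism $\pi_2\pi_1^{-1}$ in $\bD(X)$. The next lemma is standard \cite{Del,Noo}; we recall the proof.

\begin{lemma}\label{lem:butterfly}
Every isomorphism $\varphi \colon \bC_1 \to \bC_2$ in $\bD(X)$ is represented by a butterfly, which is unique up to isomorphism.
\end{lemma}

\begin{proof}
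Write $\varphi = s_2s_1^{-1}$ with quasiisomorphisms $s_j \colon T \to \bC_j$. After truncation, $T$ is concentrated in degrees $-1$ and $0$. Let $\cU$ be the pushout of $T^{-1} \to T^0$ along $T^{-1} \to \cE_1 \oplus \cE_2$. Then both $s_j$ factor through $R = \{\cE_1 \oplus \cE_2 \to \cU\}$. The map $T \to R$ is a quasiisomorphism, since $\mathcal{H}^{-1}(T)$ injects into $\cE_1$. Hence \eqref{eq:butterfly} is exact, $\cU$ is locally free, and we have a butterfly representing $\varphi$.

Changing $(s_1,s_2)$ by a homotopy $h \colon T^0 \to \cE_1 \oplus \cE_2$ gives an isomorphic butterfly, the isomorphism being induced by $(e,y) \mapsto (e + hy,y)$. A quasiisomorphism $T' \to T$ induces a morphism of butterflies, which is invertible by the five lemma. So the result depends only on $\varphi$. Finally, if $T$ is the complex of a butterfly, the construction returns that butterfly.
\end{proof}

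Denote by $\cQ(-)$ and $\cB(-,-)$ the sheaves of $\cL$-valued quadratic and bilinear forms. For a complex of vector bundles $P = \{P_1 \xrightarrow{d} P_0\}$ consider the following complex in degrees $0$, $1$, $2$:
\begin{gather*}
\cQ^\bullet(P) = \{ \cQ(P_0) \xrightarrow{\ \partial\ } \cQ(P_1) \oplus \cB(P_0,P_1) \xrightarrow{\ \partial\ } \cB(P_1,P_1) \},\\
\partial f = (f \circ d,\ b_f(-,d-)), \qquad \partial(g,\beta) = b_g - \beta(d-,-).
\end{gather*}
It is contravariant in $P$. Adding a summand $\{\cF \xrightarrow{1} \cF\}$ to $P$ adds an acyclic summand to $\cQ^\bullet(P)$, so the maps $\pi_j$ above induce quasiisomorphisms. For $P = \bC(q)$, the form $q$ and the evaluation pairing of $\cE^*$ with $\cE$ constitute a global $1$-cocycle.

\begin{definition}
The class $\bar q \in \mathbb{H}^1(X,\cQ^\bullet(\bC(q)))$ of this cocycle is the {\sf shifted quadratic form} of $\bC(q)$. An isomorphism $\varphi \colon \bC_1 \to \bC_2$ is an {\sf isometry} if its butterfly satisfies $\pi_1^*\bar q_1 = \pi_2^*\bar q_2$.
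\end{definition}

\begin{proposition}\label{prop:isometry}
An isomorphism $\varphi \colon \bC_1 \to \bC_2$ is an isometry if and only if it is represented by the butterfly of a gluing.
\end{proposition}

\begin{proof}
Let $\mathcal{Z}^1$ be the sheaf of $1$-cocycles of $\cQ^\bullet(R)$. The truncation $\{\cQ(\cU) \to \mathcal{Z}^1\}$ has the same $\mathbb{H}^1$ as $\cQ^\bullet(R)$, so the sequence
\[
H^0(X,\cQ(\cU)) \xrightarrow{\ \partial\ } H^0(X,\mathcal{Z}^1) \to \mathbb{H}^1(X,\cQ^\bullet(R))
\]
is exact. Therefore $\varphi$ is an isometry if and only if there is a quadratic form $u$ on $\cU$ with
\begin{equation}\label{eq:u}
u(i_1e_1 + i_2e_2) = q_1(e_1) - q_2(e_2), \qquad b_u \circ i_1 = p_1^*, \qquad b_u \circ i_2 = -p_2^*.
\end{equation}
A gluing satisfies \eqref{eq:u}. Conversely, assume \eqref{eq:u}. Then $b_u$ maps the second sequence in \eqref{eq:butterfly} to the dual of the first, acting by $1$ on $\cE_1$ and by $-1$ on $\cE_2^*$. So $u$ is unimodular. Moreover, $i_1(\cE_1)^\perp = \Ker p_1 = i_2(\cE_2)$.
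\end{proof}

Suppose that $X$ is integral with function field $K$ and that the forms are generically non-degenerate. Then the butterfly of $\varphi$ is the bundle in \eqref{eq:fiber-product}, and the formula given there is the only solution of \eqref{eq:u} over $K$. So in any characteristic, $\varphi$ is an isometry exactly when it preserves the linking forms
\[
\cC(q_j) \to (\cL \otimes K)/\cL, \qquad \bar\xi \mapsto q_j(b_j^{-1}\xi).
\]

When $2$ is invertible there is another description. Set $P^\dagger = \{P_0^* \xrightarrow{d^*} P_1^*\}$. This is a model of $\mathrm{R}\cHom(P,\cL)[1]$, and $\bC(q)^\dagger = \bC(q)$. Hence a morphism $\varphi \colon \bC_1 \to \bC_2$ in $\bD(X)$ has an adjoint $\varphi^\dagger \colon \bC_2 \to \bC_1$.

\begin{lemma}\label{lem:half}
Assume that $2$ is invertible on $X$. An isomorphism $\varphi \colon \bC_1 \to \bC_2$ is an isometry if and only if $\varphi^\dagger\varphi = 1$. In this case the gluing representing $\varphi$ is unique up to isomorphism.
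\end{lemma}

\begin{proof}
Let $(\cU,i_1,i_2,p_1,p_2)$ be the butterfly of $\varphi$. Then $(\cU^*,p_1^*,-p_2^*,i_1^*,-i_2^*)$ is also a butterfly. Let $\pi'_j \colon R' \to \bC_j$ be its projections and let $\varphi'$ be the isomorphism it represents. The identity of $\cU^*$ is a null-homotopy of $\pi_1^\dagger\pi'_1 - \pi_2^\dagger\pi'_2 \colon R' \to R^\dagger$. Hence $\varphi^\dagger\varphi' = 1$.

By Lemma~\ref{lem:butterfly}, the equality $\varphi^\dagger\varphi = 1$ is therefore equivalent to the existence of a morphism of butterflies $\cU \to \cU^*$. This is a map $\beta$ with
\[
\beta i_1 = p_1^*, \qquad \beta i_2 = -p_2^*, \qquad i_1^*\beta = p_1, \qquad i_2^*\beta = -p_2.
\]
Transposition permutes these equations, so $\beta$ may be replaced by $(\beta + \beta^*)/2$. The symmetric solutions are exactly the polar forms of the solutions of \eqref{eq:u}. This proves the first claim.

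If $u$ and $u + f$ both satisfy \eqref{eq:u}, define $\nu \in \End(\cU)$ by $b_u \circ \nu = b_f/2$. Then $\nu i_j = 0$ and $p_j\nu = 0$ for $j = 1,2$. So the image of $\nu$ lies in $i_1(\cE_1) \cap i_2(\cE_2)$, which gives $\nu^2 = 0$ and $u \circ \nu = 0$. Thus $1 + \nu$ is an automorphism of the butterfly, and $u(v + \nu v) = u(v) + f(v)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Part (2) is Proposition~\ref{prop:criterion}, and part (1) follows from it and Proposition~\ref{prop:isometry}. For (3), choose a Witt trivial gluing $u$ of $q_1$ and $q_2$, and a metabolic form $\mu$ such that $u \perp \mu$ is metabolic. The form $u \perp \mu \perp q_2$ reduces to $q_2$ with respect to a Lagrangian of $u \perp \mu$. It reduces to $q_1$ with respect to the sum of a Lagrangian of $\mu$ and the subbundle of Lemma~\ref{lem:reduction}. \qed

\section{The action of the Witt group}

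\subsection{Freeness}

We start with two ways of controlling the Witt class of a gluing.

\begin{lemma}\label{lem:transversal}
Let $(\cU,u)$ and $(\cU',u')$ be gluings of $q_1$ and $q_2$ representing $\varphi$ and $\varphi'$. If $\varphi - \varphi'$ is an isomorphism, then $[u] = [u']$.
\end{lemma}

\begin{proof}
The form $u \perp -u'$ vanishes on the image of the diagonal map $\cE_1 \oplus \cE_2 \to \cU \oplus \cU'$, and the rank of the source is half that of the target. So it suffices to show that this map is injective on the fiber over each point $x$; its image is then a Lagrangian.

The kernel of $\cE_{1,x} \oplus \cE_{2,x} \to \cU_x$ is $H^{-1}(R \otimes \kk(x))$, where $\kk(x)$ is the residue field. This is the graph of the map $\Ker b_{1,x} \to \Ker b_{2,x}$ induced by the derived fiber of $\varphi$. The same holds for $\cU'$ and $\varphi'$. The two graphs meet trivially because $\varphi - \varphi'$ is invertible.
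\end{proof}

\begin{lemma}\label{lem:involution}
Assume that $2$ is invertible on $X$. If a gluing $(\cU,u)$ of $(\cE,q)$ with itself represents an isometry $\sigma$ with $\sigma^2 = 1$, then $u$ is metabolic.
\end{lemma}

\begin{proof}
The reverse gluing represents $\sigma^{-1} = \sigma$. By the uniqueness in Lemma~\ref{lem:half} there is an automorphism $\tau$ of the bundle $\cU$ with
\[
u \circ \tau = -u, \qquad \tau i_1 = i_2, \qquad \tau i_2 = i_1.
\]
Then $\tau^2$ preserves $u$ and is the identity on $i_1(\cE) + i_2(\cE)$. Consequently, the image of $\tau^2 - 1$ is orthogonal to this subsheaf, so it lies in $i_2(\cE) \cap i_1(\cE)$. Hence $(\tau^2 - 1)^2 = 0$, and
\[
\cU = \cU_+ \oplus \cU_-, \qquad \cU_\pm = \Ker(\tau \mp 1)^2.
\]
The adjoint of $\tau$ with respect to $b_u$ is $-\tau^{-1}$. So for sections $v,v'$ of $\cU_\pm$ we have
\[
0 = b_u((\tau \mp 1)^2v,v') = b_u(v,(\tau^{-1} \pm 1)^2v').
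\]
Since $\tau^{-1} \pm 1$ is invertible on $\cU_\pm$, both summands are isotropic. They are therefore Lagrangians.
\end{proof}

\begin{proposition}\label{prop:free}
Let $X$ be a scheme over a field $\kk$ of characteristic different from~$2$. If the algebra $\End_{\bD(X)}(\bC(q))$ is finite-dimensional, then every gluing of $q$ with itself is Witt trivial.
\end{proposition}

\begin{proof}
Let the gluing represent $\varphi$, so that $\varphi^\dagger = \varphi^{-1}$. The algebra $A = \kk[\varphi]$ is commutative and finite-dimensional. It contains $\varphi^{-1}$, so it is stable under $\dagger$. There is a unique idempotent $e \in A$ such that $\varphi - 1$ is nilpotent on $eA$ and invertible on $(1-e)A$. Since $(\varphi - 1)^\dagger = -\varphi^{-1}(\varphi - 1)$, uniqueness gives $e^\dagger = e$.

Set $\sigma = 1 - 2e$. Then $\sigma^2 = 1$ and $\sigma^\dagger\sigma = 1$. So $\sigma$ is an isometry by Lemma~\ref{lem:half}, and its gluing is metabolic by Lemma~\ref{lem:involution}. On the other hand, $\varphi - \sigma$ acts as $2 + (\varphi - 1)$ on $eA$ and as $\varphi - 1$ on $(1-e)A$, so it is invertible. By Lemma~\ref{lem:transversal}, the gluings of $\varphi$ and $\sigma$ have the same Witt class.
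\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
The cohomology sheaves of $\mathrm{R}\cHom(\bC_1,\bC_1)$ are coherent and supported on the degeneracy locus, which is proper. So $\End(\bC_1)$ is finite-dimensional. If $u$ and $u'$ are gluings of $q_1$ and $q_2$, composing the first with the reverse of the second gives a gluing of $q_1$ with itself of class $[u] - [u']$. This class vanishes by Proposition~\ref{prop:free}, so $\delta(q_1,q_2)$ is well defined. By Theorem~\ref{thm:general}(2) it is the unique class $[w]$ with $q_1 \sim q_2 \perp w$. The remaining statements follow from this and Theorem~\ref{thm:general}(1).
\end{proof}

\subsection{Two examples}\label{ss:examples}

Both hypotheses of Theorem~\ref{thm:main} are needed. In the examples $\cL = \cO_X$.

\begin{example}
Let $\mathbf{H}$ be the algebra of real quaternions, with norm $N$ and Euclidean product $\langle -,- \rangle$. Let $X$ be the real affine quadric $x^2 + N(y) = 1$, where $x$ is a scalar and $y$ is a quaternion. The endomorphism
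\[
M(a,c) = (xa + \bar y c,\ ya - xc)
\]
of $\cU = \mathbf{H}^2 \otimes \cO_X$ is self-adjoint and $M^2 = 1$. So $u(v) = \langle Mv,v \rangle$ is unimodular. The maps $i_1a = (a,0)$ and $i_2c = M(0,c)$ make it a gluing of the generically non-degenerate form $q = xN$ with itself. Hence $q \sim q \perp u$.

Taking the difference of the positive and negative definite parts over $X(\mathbb{R}) = S^4$ defines a homomorphism $\bW(X,\cO_X) \to KO(S^4)$. For $u$ these parts are the eigenbundles of $M$, namely the quaternionic Hopf bundle $\eta$ and its complement in the trivial bundle of rank~$8$. So $[u]$ maps to $2[\eta] - 8$, which has nonzero first Pontryagin class. Thus the stabilizer of $q$ is infinite.
\end{example}

\begin{example}
Let $X = \PP^n$ over $\mathbb{F}_2$, with $n \ge 0$, and let $u = y^2 + yz + z^2$ on $\cO^{\oplus 2}$. The subbundle $z = 0$ is its own orthogonal, so $u$ is a gluing of $q = y^2$ with itself, and $q \sim q \perp u$. But $[u] \ne 0$, since $u$ is anisotropic at a rational point.
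\end{example}

\subsection{Which cokernels occur}

The following consequence of Balmer's theory completes the classification over a projective base. On $\PP^n$ the existence of symmetric resolutions was settled in \cite{CC} and \cite[\S9]{EPW}.

We denote by $\bW^1(X,\cL)$ the Witt group of perfect complexes $\bC$ with a symmetric isomorphism $\bC \cong \mathrm{R}\cHom(\bC,\cL)[1]$. The sign convention is the one for which the cone of a symmetric morphism $P \to \mathrm{R}\cHom(P,\cL)$ is such an object. This cone depends, up to isometry, only on the morphism. When $2$ is invertible, an object has trivial Witt class if and only if it is isometric to such a cone \cite[Theorem~3.5]{Bal}.

\begin{proposition}\label{prop:existence}
Let $X$ be quasi-projective over a field of characteristic different from~$2$. Let $\bC$ be a perfect complex with no cohomology in positive degrees, endowed with a symmetric isomorphism as above. Then $\bC$ is isometric to some $\bC(q)$ if and only if $[\bC] = 0$ in $\bW^1(X,\cL)$.
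\end{proposition}

\begin{proof}
Necessity is clear. If $[\bC] = 0$, then $\bC$ is isometric to the cone of a symmetric morphism $s \colon P \to \mathrm{R}\cHom(P,\cL)$. Since $X$ is quasi-projective, we may assume that $P$ is a bounded complex of vector bundles and $s$ is a chain map. Replacing $s$ by $(s + s^*)/2$, we may assume that it is strictly symmetric. The evaluation pairing on its cone $C = P^* \oplus P[1]$ is then a symmetric chain map $\beta \colon C \otimes C \to \cL[1]$, which identifies $C^i$ with $(C^{-1-i})^*$ for every $i$.

Since $C$ is exact in positive degrees, $Z = \Ker(C^0 \to C^1)$ is a subbundle of $C^0$. Dually, $\cE = \Coker(C^{-2} \to C^{-1})$ is a vector bundle, $\beta$ identifies $Z$ with $\cE^*$, and $C$ is exact in degrees less than $-1$. The quasiisomorphisms
\[
C \leftarrow \tau_{\le 0}C \to \{\cE \xrightarrow{\ d\ } \cE^*\}
\]
respect the pairings. As $\beta$ is a symmetric chain map, $\beta(de,e') = \beta(e,de') = \beta(de',e)$. So $d$ is symmetric, and it is the polar form of the required $q$.
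\end{proof}

\section{Projective spaces}

In this section $\kk$ is any field and, until the proof of Corollary~\ref{cor:rational}, $X = \PP^n$ and $\cL = \cO(m)$. We write $H^i_*(\cE) = \bigoplus_t H^i(\cE(t))$. For a vector bundle $\cE$ these spaces are finite-dimensional if $0 < i < n$. By Horrocks' theorem they all vanish if and only if $\cE$ is \emph{split}, i.e., a sum of line bundles.

\subsection{Hyperbolic extensions}

We need a characteristic-free version of the existence statement in \cite[Theorem~2.9]{Kuz}.

\begin{lemma}\label{lem:extension}
Let $(\cU,u)$ be unimodular, and let $\cG$ be a vector bundle with $H^2(\wedge^2\cG^\vee \otimes \cL) = 0$. For each $\varepsilon \in \Ext^1(\cG,\cU)$ there is a unimodular form $\cU_+$ with an isotropic subbundle $\cG^*$, such that the reduction is $(\cU,u)$ and the extension $0 \to \cU \to \cU_+/\cG^* \to \cG \to 0$ has class $\varepsilon$.
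\end{lemma}

\begin{proof}
Endow $\cG^* \oplus \cU \oplus \cG$ with the form $\xi(g) + u(v)$. Let $\mathcal{N}$ be its sheaf of isometries that preserve the filtration $\cG^* \subset \cG^* \oplus \cU$ and act trivially on the factors. These are the maps
\[
(\xi,v,g) \mapsto (\xi - b_u(v,a(-)) - c(g,-),\ v + a(g),\ g),
\]
where $a \colon \cG \to \cU$ is linear and $c$ is a bilinear form with $c(g,g) = u(a(g))$. On an affine open set every quadratic form comes from a bilinear one. So the homomorphism $\mathcal{N} \to \cHom(\cG,\cU)$ is surjective on sections over such sets. Its kernel is the central subsheaf $\wedge^2\cG^\vee \otimes \cL$ of alternating forms.

Represent $\varepsilon$ by a \v{C}ech cocycle on an affine covering. The obstruction to lifting it to a cocycle in $\mathcal{N}$ lies in $H^2(\wedge^2\cG^\vee \otimes \cL) = 0$. Twisting $\cG^* \oplus \cU \oplus \cG$ by a lift gives $\cU_+$.
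\end{proof}

Set $\cT_j = \wedge^j\cT_{\PP^n} = (\Omega^j)^\vee$. The Euler sequence gives exact sequences
\begin{equation}\label{eq:koszul}
0 \to \cT_{j-1} \to \cO(j)^{\oplus\binom{n+1}{j}} \to \cT_j \to 0.
\end{equation}
Thus $\cT_j$ has a left resolution of length $j$ by sums of line bundles of nonnegative degree.

\begin{lemma}\label{lem:vanishing}
Let $i > 0$. If $i + 2j < n$ or $s \ge -n$, then $H^i((\wedge^2\cT_j)(s)) = 0$.
\end{lemma}

\begin{proof}
We use induction on $j$, the case $j = 0$ being trivial. The exterior square of the middle term of \eqref{eq:koszul}, twisted by $\cO(s)$, has vanishing $H^i$. It is filtered with factors
\[
(\wedge^2\cT_{j-1})(s), \qquad (\cT_{j-1} \otimes \cT_j)(s), \qquad (\wedge^2\cT_j)(s).
\]
So it suffices to show that $H^{i+1}$ vanishes for the first two factors. For the first this is the induction hypothesis. The second has a left resolution of length $2j - 1$ by sums of line bundles of degree at least $s$, and these have no cohomology in degrees $i+1,\dots,i+2j$.
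\end{proof}

\subsection{Unimodular forms}\label{ss:unimodular}

We first construct $\gamma$. Let $n = 2r$ and let $(n,m)$ be exceptional. If $\operatorname{char}\kk \ne 2$, set $\gamma(\alpha) = \frac12\,\alpha \wedge \alpha$. If $\operatorname{char}\kk = 2$, choose a local basis $e_1,\dots,e_n$ of $\Omega^1$. There is a unique quadratic form $\gamma \colon \Omega^r \to \Omega^n$ that has the wedge product as its polar form and vanishes on the basis vectors $e_I$, $|I| = r$.

This form does not change if the $e_i$ are rescaled. An elementary transformation of the basis takes $e_I$ either to itself or to $e_I + ce_J$ with $|I \cap J| = r - 1 > 0$, and $\gamma(e_I + ce_J) = c\,e_I \wedge e_J = 0$. These transformations generate the general linear group of a local ring. So $\gamma$ is independent of the basis and is globally defined.

\begin{proposition}\label{prop:unimodular}
Every unimodular form $(\cU,u)$ on $\PP^n$ is hyperbolic equivalent to a standard form.
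\end{proposition}

\begin{proof}
{\bf Step 1.} Suppose that $\cU$ is not split. Let $d \ge 1$ be minimal with $H^d_*(\cU) \ne 0$, and let $t$ be maximal with $H^d(\cU(t)) \ne 0$. Serre duality reads
\begin{equation}\label{eq:serre}
H^i(\cU(s))^\vee \cong H^{n-i}(\cU(-s-m-n-1)),
\end{equation}
so $2d \le n$. For $1 \le j \le d$ the connecting maps of \eqref{eq:koszul},
\[
H^{d-j}(\cU(t) \otimes \cT_j) \to H^{d-j+1}(\cU(t) \otimes \cT_{j-1}),
\]
are surjective, because $H^{d-j+1}(\cU(t+j)) = 0$. Therefore the maps
\begin{equation}\label{eq:lift}
\Ext^{d-j}(\Omega^j,\cU(t)) \to H^d(\cU(t)), \qquad 0 \le j \le d,
\end{equation}
given by evaluation on a generator of $H^j(\Omega^j)$, are surjective.

Assume that $2d < n$ or $2t + m \ge -n$. Set $\cG = \Omega^{d-1}(-t)$ and choose $\varepsilon \in \Ext^1(\cG,\cU)$ with nonzero image under \eqref{eq:lift}. We have $\wedge^2\cG^\vee \otimes \cL = (\wedge^2\cT_{d-1})(2t+m)$. So Lemmas~\ref{lem:vanishing} and~\ref{lem:extension} provide a hyperbolic extension $\cU_+$ of class $\varepsilon$.

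Put $\cU' = \cU_+/\cG^*$. For $0 < i < n$ the space $H^i_*(\cG)$ vanishes unless $i = d-1$. The generator of $H^{d-1}(\cG(t))$ has nonzero image in $H^d(\cU(t))$. Hence $H^i_*(\cU') = 0$ for $0 < i < d$, and $H^d_*(\cU')$ is a proper quotient of $H^d_*(\cU)$. Moreover, $\cG^* = \cT_{d-1}(t+m)$ has $H^i_* = 0$ for $0 < i \le d$, since $2d \le n$. So $H^i_*(\cU_+)$ embeds into $H^i_*(\cU')$ in this range.

Thus passing to $\cU_+$ keeps the vanishing below degree $d$ and decreases $\dim H^d_*$. After finitely many repetitions, either $\cU$ is split, or $2d = n$ and $2t + m + n + 1 \le 0$.

{\bf Step 2.} Consider the second case and write $r = d$. By \eqref{eq:serre} and the maximality of $t$ we have $2t + m + n + 1 = 0$. In particular $m$ is odd, and $V := H^r(\cU(t))$ is the only nonzero intermediate cohomology group of a twist of $\cU$. After twisting we may assume $t = 0$ and $\cL = \Omega^n$.

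By \eqref{eq:lift} with $j = r$, there is a morphism $V \otimes \Omega^r \to \cU$ inducing an isomorphism on $H^r$. Since $\End(\Omega^r) = \kk$, the pullback of $b_u$ is the tensor product of the wedge product and a $(-1)^r$-symmetric bilinear form $\beta$ on $V$. Up to a nonzero scalar, $\beta$ is the Serre duality pairing on $H^r(\cU)$, so it is non-degenerate. Hence $V \otimes \Omega^r$ is a unimodular orthogonal summand of $\cU$. Its complement has no intermediate cohomology, so it is split.

{\bf Step 3.} Let $\cU = \bigoplus \cO(a_i)$ be split. The multiset of the $a_i$ is symmetric under $a \mapsto m - a$. The sum of the $\cO(a_i)$ with $2a_i > m$ is isotropic, and its orthogonal is the sum of those with $2a_i \ge m$. The reduction is of the form \eqref{eq:standard-1} if $m$ is even, and is zero if $m$ is odd.

{\bf Step 4.} It remains to consider $\cU = V \otimes \Omega^r$ as in Step~2. We claim that for any vector space $V'$, an $\Omega^n$-valued quadratic form on $V' \otimes \Omega^r$ with zero polar form vanishes. This needs proof only in characteristic~2. There such a form is a section of a sum of copies of $(F^*\cT_r)(-n-1)$, where $F$ is the absolute Frobenius. By \eqref{eq:koszul}, this bundle has a split left resolution of length $r < n$ whose term of degree zero is a sum of copies of $\cO(2r - n - 1) = \cO(-1)$. So it has no sections, and the claim follows.

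If $(n,m)$ is exceptional, the claim gives $u = \beta \otimes \gamma$, which is standard. Otherwise $\beta$ is alternating. This is clear if $r$ is odd and $\operatorname{char}\kk \ne 2$. If $r = 1$, the sequence
\[
0 \to \cO(-2)^{\oplus 3} \to \cO(-1)^{\oplus 6} \to (\Sym^2\cT_{\PP^2})(-3) \to 0
\]
shows that there are no nonzero $\Omega^2$-valued quadratic forms on $\Omega^1$, so again $\beta(v,v) = 0$ for all $v$. Now let $V' \subset V$ be a Lagrangian subspace for $\beta$. By the claim, $V' \otimes \Omega^r$ is a Lagrangian for $u$, so $u \sim 0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pn} and Corollary~\ref{cor:rational}}

The next lemma is an algebraic form of Novikov's additivity of the signature.

\begin{lemma}\label{lem:additivity}
Let $(\cU,u)$ be a gluing of $q_1$ and $q_2$. A point $x$ admissible for $q_1$ is admissible for $q_2$, and $\rw_x(u) = \rw_x(q_1) - \rw_x(q_2)$. If $(n,m)$ is exceptional, then $\hw(u) = \hw(q_1) - \hw(q_2)$.
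\end{lemma}

\begin{proof}
Let $A_1$ and $A_2$ be subspaces of a non-degenerate space $V$ that are the orthogonals of each other. Then $A = A_1 \cap A_2$ is the radical of both, and $A^\perp/A = (A_1/A) \perp (A_2/A)$. Hence $[V] = [A_1/A] + [A_2/A]$ in the Witt group. This holds for symmetric bilinear spaces, and for quadratic spaces if the form vanishes on $A$.

For $\rw_x$ take $V = \cU_x$ and $A_j = i_j(\cE_{j,x})$. Admissibility for either $q_j$ means exactly that $u$ vanishes on $A$. For $\hw$ take $V = H^r(\cU(t))$ with $t = -(m+n+1)/2$, and let $A_j$ be the image of $H^r(\cE_j(t))$. By Serre duality $A_1^\perp$ is the kernel of $p_1 \colon V \to H^r(\cE_1^*(t))$, which equals $A_2$ by \eqref{eq:butterfly}.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:pn}}]
The first statement follows from Theorem~\ref{thm:general}(1) and Proposition~\ref{prop:unimodular}. It implies (3), because in that case the only standard form is zero.

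A metabolic form is a gluing of the zero form on its Lagrangian with itself. So by Lemma~\ref{lem:additivity}, $\rw_x$ and $\hw$ define homomorphisms on $\bW(\PP^n,\cO(m))$. They are injective in cases (1) and (2), respectively. Indeed, by Proposition~\ref{prop:unimodular} it suffices to consider standard forms. Up to scaling, $\rw_x$ takes \eqref{eq:standard-1} to the class of $V \otimes \kk(x)$, and $\hw$ takes \eqref{eq:standard-2} to the class of $(V,\beta)$. Anisotropic forms remain anisotropic under purely transcendental extensions, so in both cases the vanishing of the invariant forces $V$ to be Witt trivial. Then the standard form is Witt trivial too.

By Lemma~\ref{lem:additivity}, a gluing of $q_1$ and $q_2$ is therefore Witt trivial if and only if the corresponding invariants of $q_1$ and $q_2$ agree. Proposition~\ref{prop:criterion} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:rational}}]
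Let $\kk$ be the ground field, let $K = \kk(X)$, and let $n = \dim X \ge 1$. Let $u$ be a gluing of $q_1$ and $q_2$. Its rank is even, so its fiber at each $\kk$-point is hyperbolic.

Choose a birational map $\PP^n \dashrightarrow X$. It is defined outside a closed subset $Z$ of codimension at least~$2$. The generic line through a $\kk$-point of $\PP^n \setminus Z$ does not meet $Z$. It gives a morphism $g \colon \PP^1_{\kk'} \to X$, where $\kk' = \kk(\PP^{n-1})$, which induces an isomorphism of function fields and takes some $\kk'$-point $x$ to a $\kk$-point. Thus $\rw_x(g^*u) = 0$. By Theorem~\ref{thm:pn} for $\PP^1_{\kk'}$, applied to $g^*u$ and the zero bundle, $g^*u$ is Witt trivial. So $u$ is Witt trivial over $K$.

Let $S$ be a local ring of $X$. By Ojanguren's theorem \cite{Oja}, the map $\bW(S) \to \bW(K)$ is injective for the local rings of a smooth variety in characteristic different from~$2$. So $u$ is stably hyperbolic over $S$. Over $S$ a hyperbolic reduction amounts to splitting off hyperbolic planes. Hence, by Lemma~\ref{lem:reduction}, $q_1$ and $q_2$ become isomorphic over $S$ after adding hyperbolic planes, and the numbers of planes agree because the ranks do.

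Witt cancellation of these planes is valid even though the $q_j$ may be degenerate. Indeed, if $v$ and $v'$ have the same unit value under a form, then one of $v \pm v'$ has unit value, and the reflection in it takes $v$ to $\mp v'$. So $q_1 \cong q_2$ over $S$, and therefore over a Zariski neighborhood of each point. Stratifying $X$ by locally closed subsets of such neighborhoods gives $[Q_1] = [Q_2]$.
\end{proof}

\end{document}
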